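# One-dimensional quantum jellium in a general background: clustering and analyticity without a smallness condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducatez obtained exponential decay of correlations and analyticity of the free energy for one-dimensional jellium of spinless fermions, provided the background and the charges are nearly constant. We remove this restriction. The background may be a signed measure with atoms and holes, and the particles may be fermions or bosons with spin. For spinless fermions in a background bounded above and below, we also prove exponential decay at a rate that is uniform down to zero temperature, ground state included.

## 1. Results

### The model

Fix $N\ge1$, $L\ge1$ and charges $q_1,\dots,q_N>0$, and put $Q_n=q_1+\dots+q_n$. The background is a finite signed measure $\varrho$ on $(0,L]$. Put $R(y)=\varrho((0,y])$ and assume neutrality, $R(L)=Q_N$.

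Let $X_1\le\dots\le X_N$ be the ordered positions. As in [D], the $i$-th particle from the left carries the charge $q_i$. The Coulomb energy $-\frac12\iint|y-y'|$ of the neutral measure $\sum q_i\delta_{X_i}-\varrho$ equals
$$U=\int_0^L\big(Q_{\mathcal N(y)}-R(y)\big)^2dy,\qquad \mathcal N(y)=\#\{i:X_i\le y\}.$$

The Hamiltonian is $H=-\frac12\Delta+U$, with Dirichlet boundary conditions. It acts on the antisymmetric (fermions) or symmetric (bosons) $N$-th tensor power of $L^2((0,L);\mathbb C^g)$, where $g\geq 1$ is the number of spin states. Put $Z(\beta)=\operatorname{Tr}e^{-\beta H}$. In the classical model, $Z(\beta)=\int_{X_1<\dots<X_N}e^{-\beta U}dX$.

We write $P$ for the Gibbs law and $\rho_I$ for the density of $(X_i)_{i\in I}$. For an arbitrary $K\ge1$ we use two hypotheses.

**(A)** $K^{-1}\le q_i\le K$, and for $0\le y\le y'\le L$,
$$K^{-1}(y'-y)-K\le R(y')-R(y)\le K(y'-y)+K.$$

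**(B)** $K^{-1}\le q_i\le K$, and $\varrho$ has a density with values in $[K^{-1},K]$.

Hypothesis (B) implies (A). Hypothesis (A) also allows point nuclei, holes and charge of either sign.

### Previous results

For a constant background, the classical model was analysed by Kunz [K] and Aizenman–Martin [AM]. Brascamp–Lieb [BL1] proved quantum crystallization at low density. Jansen–Jung [JJ] proved translation symmetry breaking for spinless fermions at all densities and all $\beta<\infty$. They also noted that their transfer operator gives exponential clustering at each fixed $\beta<\infty$.

For non-constant backgrounds, the best results I know are those of Ducatez [D]. He obtains exponential clustering of the $\rho_I$ and analyticity of the free energy in two cases:

- the classical model under (B);
- spinless fermions, when all the $q_i$ and the background density lie within a factor $1\pm\epsilon$ of constants, with $\epsilon$ sufficiently small depending on $\beta$.

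The decay rates in [JJ] and [D] are not controlled as $\beta\to\infty$.

### New results

**Theorem 1.** Assume (A). Consider fermions or bosons with $g$ spin states, or classical particles. Let $\beta$ lie in a compact interval of $(0,\infty)$. There are positive constants $c,C,\eta$ and $C_r$ ($r\ge1$), depending only on $K$, $g$ and that interval, such that the following hold.

**(a)** If $\max I<\min J$ and $|I|+|J|\le r$, then $\|\rho_{I\cup J}\|_\infty\le C_r$ and
$$\|\rho_{I\cup J}-\rho_I\otimes\rho_J\|_\infty\le C_r\,e^{-c(\min J-\max I)}.$$
If $u<v$, and $A,A'$ are events depending on $(X_i)_{i\le u}$ and $(X_i)_{i\ge v}$ respectively, then
$$|P(A\cap A')-P(A)P(A')|\le Ce^{-c(v-u)}.$$

**(b)** $Z(z)\ne0$ for complex $z$ with $|z-\beta|<\eta$, and there $|\log (Z(z)/Z(\beta))|\le CN|z-\beta|$.

Iterating (a) gives $\|\rho_I-\bigotimes_{i\in I}\rho_{\{i\}}\|_\infty\le C_{|I|}e^{-cd}$, where $d$ is the smallest gap in $I$. The truncated marginal satisfies $\|\rho_I^T\|_\infty\le C_{|I|}e^{-cD}$, where $D$ is the largest gap. Indeed, $\rho_I^T$ is a polynomial in the marginals that vanishes when they all factorize across that gap.

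By (b) and Cauchy's estimates, $f_N=-(\beta N)^{-1}\log Z$ satisfies $|f_N^{(k)}|\le k!\,C^k$ for $k\ge1$. By Vitali's theorem, every pointwise limit of the $f_N$ is real analytic. So the clustering and analyticity theorems of [D], classical and quantum, hold under (A) alone.

**Theorem 2.** Assume (B) and consider spinless fermions. There are $c,C>0$, depending only on $K$, such that the following holds for every $\beta\in[1,\infty]$, where $\beta=\infty$ means the ground state. If $F,G:[0,L]^N\to\mathbb R$ have Lipschitz constants $\ell_i(F),\ell_i(G)$ in the $i$-th variable, then
$$|\operatorname{Cov}(F(X),G(X))|\le C\sum_{i,j}\ell_i(F)\,\ell_j(G)\,e^{-c|i-j|}.$$

To my knowledge, Theorem 2 is new even for a constant background. It concerns Lipschitz observables; I do not claim the sup-norm bounds of Theorem 1 uniformly in $\beta$.

The proof of Theorem 1 also extends the symmetry breaking of the point process in [JJ] to electrons with spin and to bosons.

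**Corollary 3.** Take unit charges and a constant background $\rho$ on $(k/\rho,j/\rho)$, with $k,j\in\mathbb Z$. For each of the statistics above and all $\beta,\rho\in(0,\infty)$, the point process converges as $k\to-\infty$ and $j\to\infty$. The limit is invariant under translation by $1/\rho$. It is singular with respect to its translate by any $u\notin\rho^{-1}\mathbb Z$.

### Methods

For Theorem 1 we cut the Feynman–Kac paths at points that no path crosses, and show that long uncut pieces are exponentially rare. Such renewal decompositions are familiar from Ornstein–Zernike theory [CC] and from the Laughlin state on thin cylinders [JLS]. The two-constants theorem carries the estimate to complex $\beta$.

For Theorem 2 we use the Helffer–Sjöstrand representation [HS] in its random-walk form [DGI]. The Pauli constraint makes the jump rates unbounded. We control the walk by a concentration inequality that does not depend on these rates.

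## 2. Paths and cuts

In Sections 2–4 we assume (A). Constants are uniform for $\beta$ in compact subsets of $(0,\infty)$.

**Lemma 2.1.** There are points $0=a_0<\dots<a_N=L$ with $c\le a_i-a_{i-1}\le C$ and $|R(a_i)-Q_i|\le C$.

*Proof.* Put $b_0=0$, $b_N=L$, and $b_i=\min\{y:R(y)\ge Q_i\}$ for $0<i<N$. The jumps of $R$ are at most $K$, so $|R(b_i)-Q_i|\le K$. By (A), for $i<j$,
$$c(j-i)-C\le b_j-b_i\le C(j-i).$$
Choose $m=m(K)$ so that $j-i\ge m$ implies $b_j-b_i\ge1$. Divide $[0,N]$ into integer intervals with lengths in $[m,2m]$. If $N<m$, use a single interval and recall that $L\ge1$. Set $a_i=b_i$ at the endpoints and interpolate linearly. Then $|a_i-b_i|\le C$, and (A) gives the bound on $R(a_i)$. ∎

Let $\theta$ be the piecewise linear, bi-Lipschitz map with $\theta(a_i)=i$.

**Subsystems.** For $k<j$, the subsystem $(k,j)$ has $n=j-k$ particles in $(a_k,a_j)$, labelled $k+1,\dots,j$. Its energy is
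$$U_{kj}=\int_{a_k}^{a_j}\big(Q_{\mathcal N(y)}-R(y)\big)^2dy,\qquad \mathcal N(y)=k+\#\{i:X_i\le y\}.$$
Its Dirichlet partition function is $Z(k,j)$, and we set $Z(k,k)=1$. We claim that
$$U_{kj}\ge c\sum_i(X_i-a_i)^2-Cn.\tag{2.1}$$
Put $m(y)=|\mathcal N(y)-\lfloor\theta(y)\rfloor|$. By Lemma 2.1 and (A), $U_{kj}\ge c\int m^2-Cn$. For almost every $y$, exactly $m(y)$ indices $i$ have $y$ between $X_i$ and $a_i$, and each of them satisfies $|y-a_i|\le Cm(y)$. Integrating over $y$ gives $\frac12\sum(X_i-a_i)^2\le C\int m^2$, which proves (2.1).

**The path measure.** Let $\mu_{xy}$ be the Brownian bridge measure on $[0,\beta]$, with mass $(2\pi\beta)^{-1/2}e^{-(x-y)^2/2\beta}$. Define the positive measure
$$W_{kj}=\sum_{\sigma}\ \sum_{\pi:\,\sigma\circ\pi=\sigma}\ \int_{x_{k+1}<\dots<x_j}dx\ \prod_i\mu_{x_ix_{\pi(i)}}(d\omega_i)\ \chi\ e^{-\int_0^\beta U_{kj}(\omega(t))dt}.$$
Here $\sigma$ runs over spin assignments and $\pi$ over permutations. The indicator $\chi$ requires all paths to stay in $(a_k,a_j)$. For fermions it also requires that paths of equal spin never meet, which forces $\pi=\mathrm{id}$.

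The Feynman–Kac formula [G] says that $W_{kj}$ has mass $Z(k,j)$. It also says that, under $P_{kj}=W_{kj}/Z(k,j)$, the starting points $x_i$ have the Gibbs law of the $X_i$. For fermions one uses the Karlin–McGregor cancellation [KM]: exchanging two paths of equal spin after the first meeting preserves $U_{kj}$ and reverses the sign of $\pi$.

In the classical case the paths are constant, $\pi=\mathrm{id}$, and there is no spin.

**Cuts.** Call $l\in(k,j)$ a *cut* if $\omega_i<a_l$ at all times for every $i\le l$, and $\omega_i>a_l$ at all times for every $i>l$. At a cut the energy is additive and $\pi$ preserves both sides. Hence
$$W_{kj}\big|_{\{l\text{ is a cut}\}}=W_{kl}\otimes W_{lj}.\tag{2.2}$$
Since $Z(l-1,l)\ge c$, it follows that
$$Z(k,j)\ge Z(k,l)Z(l,j),\qquad Z(k,j)\ge c^n.\tag{2.3}$$

We also count $k$ and $j$ as cuts. If $k'<j'$ are consecutive cuts, the labels in $(k',j']$ form a *piece*. Let $\mathrm{Irr}$ be the event that there is only one piece.

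A *pin event with $r$ pins* is an event $A=\{x_i\in A_i\text{ for }i\in I\}$ with $|I|=r$. Put $|A|=\prod_{i\in I}\mathrm{Leb}(A_i)$. For $r=0$, $A$ is the whole space and $|A|=1$.

Finally, put
$$d_i=\sup_t|\theta(\omega_i(t))-i|,\qquad \mathcal D=\sum_i d_i^2 .$$

**Lemma 2.2.** There is $\varepsilon>0$ such that $\int_Ae^{\varepsilon\mathcal D}dW_{kj}\le C^n|A|$ for every pin event $A$. In particular, $Z(k,j)\le C^n$.

*Proof.* Put $o_i=\sup_t|\omega_i(t)-x_i|$, $O=\sum o_i^2$ and $E=\sum(x_i-a_i)^2$. Then $\mathcal D\le C(E+O)$.

Let $X_i(t)$ be the ordered positions at time $t$. Sorting is a contraction in $\ell^2$, so $E\le2\sum(X_i(t)-a_i)^2+2O$. By (2.1), for every small enough $\alpha>0$,
$$\int_0^\beta U_{kj}\,dt\ge\alpha(E-2O)-Cn.$$
For $\varepsilon$ small in terms of $\alpha$, this gives $e^{\varepsilon\mathcal D-\int U_{kj}}\le C^ne^{-\alpha E/2+3\alpha O}$.

The supremum of a Brownian bridge has Gaussian tails. So for small $\alpha$ we have $\int e^{3\alpha o^2}d\mu_{xy}\le Ce^{-|x-y|}$. Moreover,
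$$\sum_\pi\prod_ie^{-|x_i-x_{\pi(i)}|}\le e^{2\sum|x_i-a_i|}\prod_i\sum_{i'}e^{-|a_i-a_{i'}|}\le C^ne^{\alpha E/4}.$$
It remains to sum over spins and integrate $e^{-\alpha E/4}$ over $A$. ∎

## 3. Long pieces are rare

**Proposition 3.1.** There is $c_0\in(0,1)$ such that, for every subsystem and every pin event $A$ with $r$ pins,
$$P_{kj}(A\cap\mathrm{Irr})\le2^{r+2}e^{-c_0n}P_{kj}(A)+e^{-n}|A|.$$
In particular, $P_{kj}(\mathrm{Irr})\le5e^{-c_0n}$.

*Proof.* **Step 1: good sites.** By Lemma 2.2 and (2.3), there is a constant $\Lambda$ with
$$P_{kj}(A\cap\{\mathcal D>\Lambda n\})\le e^{-n}|A|.\tag{3.1}$$
Fix an integer $b\ge1200\Lambda$. Let
$$\mathcal G=(k+30b\mathbb Z)\cap[k+30b,\,j-30b],$$
so that $|\mathcal G|\ge n/(30b)-2$. Call $l\in\mathcal G$ *good* if
$$d_i\le\tfrac14\max(b,|i-l|)\quad\text{for all }i.$$

Path $i$ can violate this condition only if $d_i>b/4$ and $|i-l|<4d_i$. It then does so for at most $8d_i/(30b)+1\le20d_i^2/b^2$ sites $l$. So on $\{\mathcal D\le\Lambda n\}$, at most $n/(60b)$ sites are not good.

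**Step 2: creating a cut at a good site.** Fix $l\in\mathcal G$. Define the block $B=\{i:|i-l|<b\}$ and the window $\mathcal W=\{y:|\theta(y)-l|<3b\}$. The set $\mathcal A$ of *active* labels is $\{i:|i-l|<2b\}$ for bosons, and $B$ otherwise.

If $l$ is good, the following hold.

1. A path with $i\notin B$ stays on its own side of $a_l$, with $|\theta(\omega_i)-l|\ge\frac34|i-l|\geq \frac34 b$.
2. A path with $i\in B$ satisfies $|\theta(\omega_i)-l|<\frac54b$. Every active path satisfies $|\theta(\omega_i)-l|<\frac52b$.
3. $\pi^{-1}(B)\subset\mathcal A$. For bosons this follows from 1 and 2; otherwise $\pi=\mathrm{id}$.

Among configurations satisfying 3, fix the *exterior data*: all spins, the $x_i$ with $i\notin B$, and the pairs $(\pi(i),\omega_i)$ with $i\notin\mathcal A$. Suppose these data are compatible with $l$ being good.

As long as all active paths stay in $\mathcal W$, the energy coming from $y\notin\mathcal W$ depends only on the exterior data. Let $w_0$ be its Boltzmann factor.

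The total weight of the completions in which $l$ is good is at most $C_bw_0$. Indeed, the energy inside $\mathcal W$ is nonnegative and the free starting points lie in $\mathcal W$. There are at most $(4b)!$ choices of $\pi$, and each bridge measure has bounded mass.

We now construct completions in which $l$ is a cut. Choose $2b-1$ disjoint ordered intervals of length at least $c/b$ inside $\{|\theta-l|<\frac12\}$, with $b$ to the left of $a_l$ and $b-1$ to the right. For $i\in B$, set $\pi(i)=i$ and confine $\omega_i$ to the corresponding interval. By 1, these loops meet no inactive path. For fermions and classical particles the construction is complete.

For bosons we must also choose the paths with $i\in\mathcal A\setminus B$. An inactive path joins two labels outside $B$ that have the same spin and lie on the same side. So for each spin and side, the unused starting labels and the unused ending labels are equally numerous. Match them, and confine the new paths to the appropriate component of $\{\frac12<|\theta-l|<3b\}$. By 1 and 2, their endpoints satisfy $\frac34b\le|\theta-l|\le\frac52b$. The corresponding Dirichlet heat kernels are therefore at least $c_b>0$.

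In all these completions, property 1 for the inactive paths gives $|\mathcal N(y)-l|\le4b$ for $y\in\mathcal W$ at all times. The energy inside $\mathcal W$ is thus at most $C_b$, and these completions have total weight at least $c_bw_0$. Put $p=\min(1,c_b/C_b)$.

Now let $l'\neq l$ be another site of $\mathcal G$. The replacement does not change whether $l'$ is a cut, because the old and new active paths stay in $\mathcal W$. If $l'$ was good, it remains good, because the new paths have $d_i<5b$ and $|i-l'|>28b$.

**Step 3: counting.** Let $\mathcal G'$ be the set of sites of $\mathcal G$ whose block contains no pinned label. Then $|\mathcal G'|\ge|\mathcal G|-r$, and replacements at these sites preserve $A$.

For $T\subset S\subset\mathcal G'$, let $E(S,T)$ be the event that $A$ holds, the set of cuts in $\mathcal G$ is exactly $T$, and all sites of $S\setminus T$ are good. Integrating Step 2 over the exterior data gives
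$$P_{kj}(E(S,T\cup\{l\}))\ge p\,P_{kj}(E(S,T))\qquad(l\in S\setminus T).$$
The events $E(S,S)$ are disjoint subsets of $A$. Therefore
$$P_{kj}(A)\ge\sum_Sp^{|S|}P_{kj}(E(S,\emptyset))\ge\int_{A\cap\mathrm{Irr}}(1+p)^{\#\{\text{good sites in }\mathcal G'\}}\,dP_{kj}.$$
On $\{\mathcal D\le\Lambda n\}$ the exponent is at least $n/(60b)-2-r$. Together with (3.1), this proves the claim with $c_0=\log(1+p)/(60b)$. ∎

**Lemma 3.2.** For every subsystem, every pin event $A$ with at most $r$ pins, and all labels $u\le v$,
$$P_{kj}(A)\le C_r|A|,\qquad P_{kj}(A\cap\{u,v\text{ in the same piece}\})\le C_re^{-c_0(v-u)}|A|.$$

*Proof.* Let $M_r$ be the supremum of $P_{kj}(A)/|A|$ over all subsystems and all such $A$ with $|A|>0$. It is finite by Lemma 2.2, and $M_r\ge M_0=1$.

Suppose a piece $(k',j']$ of length $m$ splits $A$ into left, middle and right pin events $A^-,A^0,A^+$. By (2.2) and (2.3),
$$P_{kj}(A\cap\{(k',j']\text{ is a piece}\})\le P_{kk'}(A^-)\,P_{k'j'}(A^0\cap\mathrm{Irr})\,P_{j'j}(A^+).\tag{3.2}$$

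Sum this over the pieces containing the smallest pinned label. There are at most $m$ such pieces of length $m$, and $A^-$ has no pins. We use Proposition 3.1 and Lemma 2.2.

- If $A^+$ has a pin, the term is at most $2^{r+3}e^{-c_0m}M_{r-1}^2|A|$.
- Otherwise it is at most $\min(C^m,\,2^{r+3}e^{-c_0m}M_r)\,|A|$.

Choose $m_0$ with $\sum_{m>m_0}m2^{r+3}e^{-c_0m}\le\frac12$, and use the bound $C^m$ for $m\le m_0$. This gives $M_r\le C_rM_{r-1}^2+\frac12M_r$. The first claim follows by induction.

For the second claim, sum (3.2) over $k'<u$ and $j'\ge v$. Each term is at most $C_re^{-c_0(j'-k')}|A|$. ∎

## 4. Proof of Theorem 1 and Corollary 3

### 4.1 The renewal chain

Put $Z^*(k,j)=W_{kj}(\mathrm{Irr})$. By (2.2), the successive cuts under $P=P_{0N}$ form a Markov chain with transition probabilities
$$p(l,j)=Z^*(l,j)\,Z(j,N)/Z(l,N).$$
By Proposition 3.1 and (2.3), $p(l,j)\le5e^{-c_0(j-l)}$. Also
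$$\frac{p(l,j)}{p(l,l+1)}\le\frac{Z(l,j)}{Z(l,l+1)Z(l+1,j)}\le C^{j-l}.$$
Since $\sum_jp(l,j)=1$, these two bounds imply $p(l,l+1)\ge p_0$ for a constant $p_0>0$.

Let $l+Y_l$ be the first cut that is at least $l$. Then $(Y_l)$ is a Markov chain with transition matrices
$$T_l(y,y-1)=1\quad(y\ge1),\qquad T_l(0,y)=p(l,l+1+y).$$
Put $\alpha=c_0/8$, $V(y)=e^{\alpha y}$ and $\|\nu\|=\sum_y|\nu(y)|V(y)$.

**Lemma 4.1.** For every complex measure $\nu$, $\|\nu T_l\cdots T_{l+m-1}\|\le C\|\nu\|$. If $\nu$ has total mass zero, the bound improves to $Ce^{-cm}\|\nu\|$.

*Proof.* We follow the proof of Harris' theorem in [HM]. Since $T_lV\le e^{-\alpha}V+C$, any product $T$ of $m$ consecutive matrices satisfies $TV\le e^{-\alpha m}V+C_1$. This gives the first bound.

Fix $m$ with $e^{\alpha m}\ge\max(4,8C_1)$. For $y\le m$ we have $T(y,0)\ge p_0^m$. Use the equivalent norm $\|\cdot\|'$ with weight $1+\zeta V$, where $\zeta=p_0^m/(2C_1)$. For $y\ne y'$ put $v=V(y)+V(y')\ge2$. Then
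$$\|(\delta_y-\delta_{y'})T\|'\le\begin{cases}2-p_0^m+\zeta v/4&\text{if }y,y'\le m,\\ 2+\zeta v/2&\text{otherwise.}\end{cases}$$
Both expressions are at most $(1-c)(2+\zeta v)=(1-c)\|\delta_y-\delta_{y'}\|'$.

A real measure of mass zero is a positive combination of such differences, with no cancellation. So $T$ contracts it by the factor $1-c$. Iterate, treating real and imaginary parts separately. ∎

### 4.2 Proof of Theorem 1(a)

Let $A$ and $A'$ depend on labels $\le u$ and $\ge v$ respectively. They are either pin events or arbitrary events; in the second case, read $|A|=|A'|=1$ below. Put $w=\lfloor(u+v)/2\rfloor$ and
$$\nu_A(y)=P(A\cap\{Y_u=y\}),\qquad\psi(y)=\mathbf 1_{\{w+y<v\}}P_{w+y,N}(A').$$
Lemma 3.2 gives $\|\nu_A\|\le C_r|A|$ and $\|\psi\|_\infty\le C_r|A'|$. By (2.2),
$$P(A\cap A')=\nu_AT_u\cdots T_{w-1}\psi+P(A\cap A'\cap\{w,v\text{ in the same piece}\}).\tag{4.1}$$

Write (4.1) also with the whole space $\Omega$ in place of $A$, multiply by $P(A)$, and subtract. The measure $\nu_A-P(A)\nu_\Omega$ has mass zero. Lemmas 4.1 and 3.2 give
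$$|P(A\cap A')-P(A)P(A')|\le C_re^{-c(v-u)}|A||A'|.$$
The density bounds follow from this and Lemma 3.2 by Lebesgue differentiation. ∎

### 4.3 Proof of Theorem 1(b)

We show the inverse temperature as a subscript, and choose all constants uniformly on $[\beta/2,2\beta]$. The function $Z_z(k,j)$ is holomorphic for $\operatorname{Re}z>0$, with $|Z_z|\le Z_{\operatorname{Re}z}$. For real $z$, inclusion–exclusion and (2.2) give
$$Z_z^*(k,j)=\sum_{k=l_0<\dots<l_m=j}(-1)^{m-1}\prod_{i=1}^mZ_z(l_{i-1},l_i).$$
This formula extends $Z^*_z$ holomorphically. Put $h(z)=Z_z^*(k,j)/Z_\beta(k,j)$. The sum has $2^{n-1}$ terms, so $|h|\le e^{Cn}$ on $|z-\beta|\le\beta/2$.

On $[\beta/2,2\beta]$, the function $\log Z_z(k,j)$ is convex and bounded in absolute value by $Cn$. It is therefore $Cn$-Lipschitz near $\beta$. Proposition 3.1 now gives a constant $r_1>0$ such that
$$|h(z)|\le5e^{-c_0n/2}\qquad\text{for real }z\text{ with }|z-\beta|\le r_1.$$

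Apply the two-constants theorem in the upper and lower half-discs of radius $r_1$. It gives
$$|h(z)|\le(5e^{-c_0n/2})^{\varpi(z)}\,e^{Cn(1-\varpi(z))},$$
where $\varpi(z)$ is the harmonic measure of the diameter. Since $\varpi(z)\to1$ as $z\to\beta$, we get $|h|\le5e^{-c_0n/4}$ on a disc whose radius does not depend on $k$ or $j$. On that disc, the Schwarz lemma gives
$$|h(z)-h(\beta)|\le C|z-\beta|\,e^{-c_0n/4}.\tag{4.2}$$

Define $\tilde T_l$ like $T_l$, but using $\tilde p(l,j)=Z_z^*(l,j)Z_\beta(j,N)/Z_\beta(l,N)$. By (4.2) and (2.3),
$$\|\nu(\tilde T_l-T_l)\|\le\epsilon\|\nu\|,\qquad\epsilon=C|z-\beta|.$$
Decomposing into pieces for real $z$, and then continuing analytically, we obtain
$$Z(z)/Z(\beta)=\delta_0\tilde T_0\cdots\tilde T_{N-1}\mathbf 1.$$

Set $\nu_0=\delta_0$ and define recursively
$$\lambda_l=\nu_l(\tilde T_l-T_l)\mathbf 1,\qquad\nu_{l+1}=\nu_l\tilde T_l/(1+\lambda_l).$$
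Let $C_2$ be a constant with $\|\delta_0T_0\cdots T_l\|\le C_2-1$ for all $l$. We claim that, for small $\epsilon$, each $\nu_l$ is well defined, has mass one, and satisfies $\|\nu_l\|\le C_2$.

Suppose this holds up to $l$. For $i\le l$ we have $|\lambda_i|\le C_2\epsilon\le\frac12$, so $\nu_{i+1}$ is defined and has mass one. The measure
$$e_i=\nu_{i+1}-\nu_iT_i=\frac{\nu_i(\tilde T_i-T_i)-\lambda_i\nu_iT_i}{1+\lambda_i}$$
has mass zero and norm at most $CC_2^2\epsilon$. Now
$$\nu_{l+1}=\delta_0T_0\cdots T_l+\sum_{i\le l}e_iT_{i+1}\cdots T_l.$$
Lemma 4.1 gives $\|\nu_{l+1}\|\le C_2-1+C'C_2^2\epsilon$. This is at most $C_2$ when $\epsilon$ is below a threshold independent of $N$, which proves the claim.

Hence $Z(z)/Z(\beta)=\prod_{l<N}(1+\lambda_l)$, with $\lambda_l$ holomorphic in $z$ and $|\lambda_l|\le C|z-\beta|\le\frac12$. ∎

### 4.4 Proof of Corollary 3

Take $a_i=i/\rho$, so that $P_{kj}$ is defined for all integers $k<j$. Let $A'$ depend on finitely many labels, and let $k'<k$ lie to their left. Then $P_{kj}(A')=P_{k'j}(A'\mid Y_k=0)$.

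Apply the argument of (4.1) at $u=k$ to the difference between $\delta_0$ and the law of $Y_k$. It shows that $P_{kj}(A')-P_{k'j}(A')\to0$ as $k\to-\infty$, uniformly in $k'$, in $j$, and in events on those labels. Reflection gives the same statement for the right endpoint.

So the laws converge to the law of a sequence $(X_i)_{i\in\mathbb Z}$. By Lemma 3.2, the variables $X_i-a_i$ have uniform exponential tails, so the point processes converge too.

The sequence $\rho X_i-i$ is stationary, integrable and, by Theorem 1(a), mixing. Therefore $n^{-1}\sum_{i=1}^n(\rho X_i-i)$ converges almost surely to a constant. Modulo 1, this limit does not depend on the choice of label origin, so it is a function of the unlabelled configuration. Translation by $u$ changes it by $\rho u$. This proves singularity. (This use of a phase goes back to [AM].) ∎

## 5. Proof of Theorem 2

In this section constants depend only on $K$. It suffices to treat $1\le\beta<\infty$. Indeed, for fixed $N$ the Dirichlet ground state in the ordered sector is simple, so the Gibbs law converges to its law as $\beta\to\infty$.

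### 5.1 A finite-dimensional approximation

Define $m_i$ by $R(m_i)=(Q_{i-1}+Q_i)/2$, and put $m_0=0$ and $m_{N+1}=L$. Then $m_{i+1}-m_i\ge\gamma:=1/(2K^2)$.

In the ordered sector, $U=\text{const}+\sum V_i(X_i)$ with $V_i'=2q_i(R-R(m_i))$. Extend the background density by 1 outside $[0,L]$. Then $\kappa\le V_i''\le2K^2$ on $\mathbb R$, where $\kappa=2K^{-2}$.

By approximation at fixed $N$ and $\beta$, we may assume that $V_i$ is smooth, with the same bounds and the same minimizer. We may also assume that $F$ and $G$ are smooth and bounded on $\mathbb R^N$.

Let $\mathbb T=\tau\mathbb Z/\beta\mathbb Z$, with $\beta/\tau$ a large integer. Use the inner product $\tau\sum_t$, the discrete gradient $\nabla_t$ and the discrete Laplacian $\Delta_t$. Fix a smooth convex function $w$ with bounded second derivative, vanishing on $[0,\infty)$ and positive elsewhere.

For $\varphi=(\varphi_i(t))_{1\le i\le N,\,t\in\mathbb T}$, set $\varphi_0=0$, $\varphi_{N+1}=L$ and
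$$S(\varphi)=\tau\sum_t\Big[\sum_{i=1}^N\big(\tfrac12(\nabla_t\varphi_i)^2+V_i(\varphi_i)\big)+\lambda\sum_{i=0}^Nw(\varphi_{i+1}-\varphi_i)\Big].$$

Under the probability measure proportional to $e^{-S}$, the law of $(\varphi_i(0))_i$ converges to that of $X$ as first $\tau\to0$ and then $\lambda\to\infty$. To see this, write the Gaussian factor as a marginal of $\prod dx_i\,\mu_{x_ix_i}$. Dominated convergence applies because $V_i(x)\ge|x|-\text{const}$. Paths that touch without crossing form a null set.

It therefore suffices to prove bounds that are uniform in $\lambda$ and in small $\tau$.

Let $p_s(t)$ be the kernel of $e^{s\Delta_t}$ with respect to $\tau\sum_t$. Since $\beta\ge1$, Fourier series give
$$p_s(0)\le C(1+s^{-1/2}).\tag{5.1}$$

Let $\varphi(s,t)$ be the stationary, reversible solution of the Langevin equation
$$d\varphi=-\nabla S\,ds+\sqrt2\,dB.$$
Put $\bar\varphi_i=\mathbb E\varphi_i(s,t)$; it does not depend on $(s,t)$. A *$\delta$-box* is a product of an $s$-interval and a $t$-interval, each of length at most $\delta$.

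### 5.2 A priori bounds

**Lemma 5.1.** For $q\geq 1$, $\delta\le1$ and every $\delta$-box,
$$\|\varphi_i(t)-\bar\varphi_i\|_{L^q}\le C_q,\qquad\|\varphi_i(t)-\varphi_i(t')\|_{L^q}\le C_q|t-t'|^{1/2},\qquad\mathbb E\operatorname*{osc}_{\text{box}}\varphi_i\le C\delta^{1/8}.$$

*Proof.* We have $\operatorname{Hess}S\ge\kappa-\Delta_t$. The Brascamp–Lieb inequality [BL2] then gives
$$\operatorname{Var}\langle f,\varphi\rangle\le\langle f,(\kappa-\Delta_t)^{-1}f\rangle.$$
The same holds for every linear tilt of $S$. So $\langle f,\varphi\rangle$ is sub-Gaussian with this variance parameter. For evaluation at $t$, the parameter is $\int_0^\infty e^{-\kappa s}p_s(0)ds\le C$. For the increment between $t$ and $t'$, it is at most $|t-t'|$. This proves the first two bounds.

For increments in $s$ we use the Lyons–Zheng argument [LZ]. Subtract the Langevin equation of the time-reversed process from the forward equation. The drifts cancel, so $\langle f,\varphi_i(s,\cdot)-\varphi_i(0,\cdot)\rangle$ is the average of two centred Gaussian variables of variance $2s\|f\|^2$.

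For $s\le1$, take $f$ to be the uniform probability density on the lattice points within distance $\sqrt s$ of $t$. Then $\|f\|^2\le Cs^{-1/2}$. With the second bound, this gives
$$\|\varphi_i(s,t)-\varphi_i(0,t)\|_{L^q}\le C_qs^{1/4}.$$
Interpolate linearly in $t$ and apply Kolmogorov's continuity criterion to get the last bound. ∎

**Lemma 5.2.** $|\bar\varphi_i-m_i|\le C$.

*Proof.* Suppose $M=\max_i(\bar\varphi_i-m_i)>0$ is attained at $i$. Then $\varphi_i(0)-\varphi_{i-1}(0)$ has mean at least $\gamma$ and bounded variance. By Cantelli's inequality, it exceeds $\gamma/2$ with probability bounded below.

By Lemma 5.1 and Markov's inequality, there are then constants $\delta\in(0,\frac14)$ and $c_1>0$, and an event $E$ of probability at least $c_1$, on which
$$\varphi_i(t)-\varphi_{i-1}(t)\ge\gamma/4\quad\text{and}\quad|\varphi_i(t)-\bar\varphi_i|\le C\qquad\text{for }|t|\le\delta.$$

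Fix a smooth function $f\not\equiv0$ supported in $|t|\le\delta/2$, with $0\le f\le\gamma/4$. On $E$, replace $\varphi_i$ by $\varphi_i-f$. This changes $S$ as follows.

- Neither penalty term increases.
- The kinetic term changes by $\frac12\|\nabla_tf\|^2+\langle\Delta_tf,\varphi_i-\bar\varphi_i\rangle\le C$.
- If $M$ exceeds a large constant, the potential term decreases by at least $cM$.

In that case, translation invariance of Lebesgue measure gives $1\ge c_1e^{cM-C}$. So $M\le C$. The lower bound is symmetric. ∎

### 5.3 The linearized dynamics

Both the derivative of the Langevin flow and the difference of two solutions satisfy an equation of the form
$$\partial_su_i=\Delta_tu_i-k_iu_i+r_i(u_{i+1}-u_i)+r_{i-1}(u_{i-1}-u_i).\tag{5.2}$$
Here $k_i(s,t)\ge\kappa$ and $r_i(s,t)\ge0$. We have $r_0=r_N=0$, since the wall terms are included in $k_1$ and $k_N$. For the derivative of the flow, $r_i=\lambda w''(\varphi_{i+1}-\varphi_i)$ for $1\le i<N$.

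The propagator $J_{s',s}$ of (5.2) has nonnegative entries. Let $\xi$ be an independent random walk on $\mathbb T$ with generator $\Delta_t$, run backwards from $\xi_s=t$. Given $\xi$, consider the backward nearest-neighbour walk on the labels that crosses the bond $(i,i+1)$ at rate $r_i(s'',\xi_{s''})$ at time $s''$. Let $\Pi^\xi_{s',s}$ be its transition matrix. The Feynman–Kac formula for finite Markov chains gives
$$|(J_{s',s}v)_j(t)|\le e^{-\kappa(s-s')}\,\mathbb E_\xi\sum_i\Pi^\xi_{s',s}(j,i)\,|v_i(\xi_{s'})|.\tag{5.3}$$

For a sequence $v$, extended by zero, let
$$(\mathcal Mv)_j=\sup_{m\geq1}\frac1m\sum_{i=j}^{j+m-1}|v_i|+\sup_{m\geq 1}\frac1m\sum_{i=j-m+1}^{j}|v_i|.$$
The Hardy–Littlewood maximal inequality states that $\|\mathcal Mv\|_{\ell^2}\le C\|v\|_{\ell^2}$.

The next lemma is a variant of Häggström's estimates for pairwise averaging [H]. The unimodality observation is his.

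**Lemma 5.3.** Whatever the rates, $\sum_i\Pi^\xi_{s',s}(j,i)|v_i|\le(\mathcal Mv)_j$.

*Proof.* By the product formula, row $j$ is a limit of probability vectors $p$ obtained from $\delta_j$ by finitely many averaging steps. Each step moves two adjacent entries towards each other, preserving their sum and their order.

*Each step preserves unimodality.* Suppose, by symmetry, that it acts on $(b,b+1)$ with $p_b>p_{b+1}$. Then $p$ is nonincreasing from $b$ onwards, before and after the step. If $p$ is nondecreasing up to $b-1$, the result is unimodal. Otherwise $p_{b-1}\ge p_b$, and this inequality persists.

*The restriction of $p$ to $[j,N]$ always has a nonincreasing majorant of mass at most 1.* This holds for $\delta_j$. For a step inside $[j,N]$, apply the same step to the majorant. The only other step that can raise an entry in $[j,N]$ acts on $(j-1,j)$ with $p_{j-1}>p_j$. By unimodality, the resulting vector is nonincreasing on $[j,N]$, so it is its own majorant.

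Such a majorant is a mixture, with total weight at most 1, of uniform distributions on intervals starting at $j$. This bounds the sum over $i\ge j$ by the first term of $(\mathcal Mv)_j$. The sum over $i\le j$ is symmetric. ∎

**Lemma 5.4.** There are $\delta,c_2,n_0>0$ with the following property. Let $1\le i<j\le N$ with $n=j-i\ge n_0$, and let $\mathcal B_i,\dots,\mathcal B_{j-1}$ be deterministic $\delta$-boxes. Then
$$\mathbb P\Big(\inf_{\mathcal B_k}(\varphi_{k+1}-\varphi_k)\le0\ \text{ for all }i\le k<j\Big)\le e^{-c_2n}.$$

*Proof.* Put $\Phi=\sum_k\inf_{\mathcal B_k}(\varphi_{k+1}-\varphi_k)$. By Lemmas 5.1 and 5.2, for small $\delta$ and large $n_0$,
$$\mathbb E\Phi\ge\bar\varphi_j-\bar\varphi_i-Cn\delta^{1/8}\ge\gamma n/2.$$

First start the dynamics from a deterministic point at time $-T$. Replace $dB$ by $dB+h\,ds$, with $h$ square integrable. The resulting change $u$ in the solution satisfies (5.2) with source $\sqrt2h$ and zero initial value. By (5.3) and Lemma 5.3,
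$$|u_k(s,t)|\le\sqrt2\int_{-T}^se^{-\kappa(s-s')}\big\langle p_{s-s'}(t-\cdot),(\mathcal Mh)_k(s',\cdot)\big\rangle ds'\le C\|(\mathcal Mh)_k\|_{L^2_{s,t}}.$$
The last step uses the Cauchy–Schwarz inequality, the identity $\|p_s\|^2=p_{2s}(0)$, and (5.1). The maximal inequality now gives
$$\sum_k\sup_{s,t}|u_k(s,t)|^2\le C\|h\|^2.$$
So $\Phi$ changes by at most $C\sqrt n\,\|h\|$.

Gaussian concentration [L] states that a Wiener functional with Lipschitz constant $\ell$ in Cameron–Martin directions satisfies $\mathbb P(\Phi<\mathbb E\Phi-x)\le e^{-x^2/2\ell^2}$. Here $\ell=C\sqrt n$, uniformly in $T$.

The flow contracts at rate $\kappa$, so the inequality passes to the stationary solution as $T\to\infty$. Hence $\mathbb P(\Phi\le0)\le e^{-c_2n}$. ∎

### 5.4 Covariances

For smooth Lipschitz functions $\mathcal F,\mathcal G$ of the field, integration by parts along the Langevin semigroup gives the Helffer–Sjöstrand formula
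$$\operatorname{Cov}(\mathcal F,\mathcal G)=\int_0^\infty\mathbb E\big\langle J_{0,s}\nabla\mathcal F(\varphi(0,\cdot)),\nabla\mathcal G(\varphi(s,\cdot))\big\rangle ds.$$
Put $\Gamma_{ij}(t)=\operatorname{Cov}(\varphi_i(t),\varphi_j(0))$, the covariance under $e^{-S}$. Since $J$ has nonnegative entries, $\Gamma_{ij}\ge0$. For the same reason, with $F,G$ evaluated at $t=0$,
$$|\operatorname{Cov}(F,G)|\le\sum_{i,j}\ell_i(F)\ell_j(G)\Gamma_{ij}(0).\tag{5.4}$$

By Lemma 5.1, $\Gamma_{ij}(0)\le C$. So it remains to treat $n=j-i$ large. Take $\mathcal F=\tau\sum_t\varphi_i(t)$ and $\mathcal G=\varphi_j(0)$. By (5.3),
$$\tau\sum_t\Gamma_{ij}(t)\le\int_0^\infty e^{-\kappa s}\,\mathbb P\big(\Pi^\xi_{0,s}(j,i)>0\big)\,ds.\tag{5.5}$$

The walk on labels can cross the bond $(k,k+1)$ only where $\varphi_{k+1}\le\varphi_k$. So $\Pi^\xi_{0,s}(j,i)>0$ requires times $0\le s_i\le\dots\le s_{j-1}\le s$ with
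$$(\varphi_{k+1}-\varphi_k)(s_k,\xi_{s_k})\le0\qquad\text{for all }i\le k<j.$$

Take $\delta$ from Lemma 5.4. Following $\xi$ backwards, start a new time interval whenever time $\delta$ has elapsed or the lift of $\xi$ to $\tau\mathbb Z$ has moved by at least $\delta/2$. On each half-open interval, the graph of $\xi$ lies in a $\delta$-box.

The durations $D_1,D_2,\dots$ of these intervals are i.i.d. Doob's inequality gives $\mathbb P(D_1\le x)\le8x/\delta^2$ for $x<\delta$. Hence $\mathbb Ee^{-\Lambda D_1}\le e^{-1}$ for some constant $\Lambda$. The probability that more than $m$ intervals are needed to cover $[0,s]$ is therefore at most $e^{\Lambda s-m}$.

Now condition on a walk $\xi$ that needs at most $m$ intervals; recall that $\xi$ is independent of $\varphi$. There are at most $\binom{n+m}{m}$ monotone assignments of the $n$ bonds to these intervals. By Lemma 5.4, each assignment is realized with probability at most $e^{-c_2n}$.

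Take $m=\lceil\varepsilon n\rceil$, with $\varepsilon$ so small that $\binom{n+m}{m}\le e^{c_2n/2}$ for large $n$. Then
$$\mathbb P\big(\Pi^\xi_{0,s}(j,i)>0\big)\le e^{-c_2n/2}+e^{\Lambda s-\varepsilon n}.$$
Use this in (5.5) for $s\le\varepsilon n/(2\Lambda)$, and the trivial bound 1 for larger $s$. We obtain
$$\tau\sum_t\Gamma_{ij}(t)\le Ce^{-cn}.$$

Finally, Lemma 5.1 and the Cauchy–Schwarz inequality give $\Gamma_{ij}(t)\ge\Gamma_{ij}(0)-C|t|^{1/2}$. Since $\Gamma_{ij}\ge0$, summing over $|t|\le c\,\Gamma_{ij}(0)^2$ gives
$$\tau\sum_t\Gamma_{ij}(t)\ge c\,\Gamma_{ij}(0)^3.$$
Thus $\Gamma_{ij}(0)\le Ce^{-cn/3}$. Insert this into (5.4), let $\tau\to0$, and then let $\lambda\to\infty$. ∎
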